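\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wass}{\mathscr{W}_2}
\newcommand{\W}{\mathrm{W}}
\newcommand{\cone}{\mathscr{C}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Rough isometries of Wasserstein spaces]{Rough isometries of Wasserstein spaces:
sharp rigidity in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

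\begin{document}

\begin{abstract}
Bertrand and Kloeckner proved that the isometries of the quadratic Wasserstein space over a
negatively curved, geodesically complete Hadamard space are push-forwards. We consider
$\eps$-isometries, which preserve distances only up to an additive error $\eps$. Over any
geodesically complete Hadamard space without line factor, such a map sends each measure of
standard deviation $\sigma$ within $O(\eps+\sqrt{\eps\sigma})$ of its push-forward by a fixed
$O(\eps)$-isometry of the base. The constants are absolute, and a Hilbert factor contributes
only the known isometries. The square root is necessary over every one of these spaces, so that
Hyers--Ulam stability always fails. We also treat cocompact $\CAT(0)$ spaces and hyperbolic groups.
\end{abstract}

\maketitle

\section{Introduction}

Optimal transport turns the set of probability measures with finite second moment on a metric
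space $X$ into a metric space $(\wass(X),\W)$, the \emph{Wasserstein space}, in which $X$ sits as the
set of Dirac masses. Rigidity theorems say that the distance $\W$ suffices to locate this copy
of $X$ and to tell which measure each point of $\wass(X)$ is. Their proofs rest on exact
equalities between distances. This article determines what remains of rigidity, when $X$ is
nonpositively curved, if distances are known only up to an additive error of arbitrary size.

\subsection{Main results}

By a \emph{Hadamard space} we mean a complete separable $\CAT(0)$ space; local compactness is not
required. It is \emph{geodesically complete} if it is not a point and every segment extends to a line.

Bertrand and Kloeckner \cite{BK16} proved that if $X$ is a locally compact, geodesically complete,
negatively curved Hadamard space, then every isometry of $\wass(X)$ is the push-forward $\varphi_\#$ by an
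isometry of $X$. A Hilbert factor of $X$ gives rise to further isometries \cite{Klo,GTV,CGKS}.
They fix the Dirac masses and form an explicit group $G(X)$, recalled in Section \ref{sec:G}, which is
trivial when $X$ does not split off a line. After the Riemannian case \cite{Len1} and a reduction due to
Alattar, Che and Lenze \cite{ACL}, Lenze \cite{Len2} showed that $G(X)$ and the push-forwards generate the
isometry group over every geodesic Polish space. The question of exact isometries is thus settled.

A map $f:A\to B$ between metric spaces is an \emph{$\eps$-isometry} if
$|d(f(a),f(a'))-d(a,a')|\le\eps$ for all $a,a'\in A$ and every point of $B$ is within $\eps$ of $f(A)$.
It is a \emph{rough isometry} if this holds for some $\eps$. No continuity is assumed. Let
$\sigma(\mu)=\min_x\W(\mu,\delta_x)$ denote the standard deviation of $\mu$.

\begin{theo}\label{theo:main}
There is an absolute constant $K$ with the following property. Let $X,Y$ be geodesically complete
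Hadamard spaces, let $\eps\ge0$, and let $\Phi:\wass(X)\to\wass(Y)$ be an $\eps$-isometry. Then there are a
Borel $K\eps$-isometry $\varphi:X\to Y$ and an element $R\in G(X)$ such that
\begin{equation}\label{eq:main}
\W(\Phi\mu,\varphi_\#R\mu)\le K\Big(\eps+\sqrt{\eps\,\sigma(\mu)}\Big)
\qquad\text{for all }\mu\in\wass(X).
\end{equation}
If $X$ does not split off a line, then $R$ is the identity.
\end{theo}

The case $\eps=0$ contains the theorem of \cite{BK16} and is contained in \cite{Len2}; the content
of Theorem \ref{theo:main} is the case $\eps>0$. The constant depends on no dimension, no curvature bound
and no measure of how far $X$ is from splitting.

By the theorem of Hyers and Ulam \cite{HU}, a surjective $\eps$-isometry of a Hilbert space is within
$O(\eps)$ of an isometry. One would therefore hope to delete the square root from \eqref{eq:main}.
This is impossible for every single $X$.

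\begin{theo}\label{theo:sharp}
Let $X$ be an unbounded Hadamard space and $\eps>0$. There is a bijective $\eps$-isometry $\Phi$ of
$\wass(X)$ which fixes every Dirac mass and such that, for each $s\ge\eps$, some measure $\mu$
with $\sigma(\mu)=s$ satisfies
\[\W(\Phi\mu,\mu)\ge\tfrac15\sqrt{\eps s}.\]
Moreover, no Borel map $\varphi:X\to X$ and no $R\in G(X)$ satisfy
$\W(\Phi\mu,\varphi_\#R\mu)\le O(1)+o(\sqrt{\sigma(\mu)})$.
\end{theo}

So \eqref{eq:main} is optimal up to the value of $K$, and $\Phi$ is at infinite distance from every
isometry of $\wass(X)$. On the other hand, the base space itself is recovered with a linear error.

\begin{theo}\label{theo:GH}
There is an absolute constant $K$ such that, for all geodesically complete Hadamard spaces $X,Y$,
the Gromov--Hausdorff distances (possibly infinite) satisfy
\[d_{GH}(\wass(X),\wass(Y))\le d_{GH}(X,Y)\le K\,d_{GH}(\wass(X),\wass(Y)).\]
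\end{theo}

This is a quantitative form, for Hadamard spaces, of \cite[Theorem 1.2]{BK16}. A qualitative result on
convergence of compact Alexandrov spaces is given in \cite[Corollary 1.4]{ACL}.

Our proofs only need geodesics to extend approximately (Theorem \ref{theo:general}). This brings in
spaces from geometric group theory, which need be neither geodesically complete nor $\CAT(0)$.

\begin{coro}\label{coro:groups}
Let each of $X,Y$ be either a Cayley graph of a non-elementary hyperbolic group, or a noncompact, proper,
cocompact $\CAT(0)$ space whose Tits boundary is not a spherical suspension (nor a pair of points).
For every rough isometry $\Phi:\wass(X)\to\wass(Y)$ there are a Borel rough isometry $\varphi:X\to Y$ and a constant
$A$ such that $\W(\Phi\mu,\varphi_\#\mu)\le A(1+\sqrt{\sigma(\mu)})$ for all $\mu$.
\end{coro}

Geodesic completeness cannot simply be omitted from Theorem \ref{theo:main}, and the additive error
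cannot be replaced by a small multiplicative one; see Section \ref{sec:hyp}. We leave open whether,
over a cocompact space such as the hyperbolic plane, general quasi-isometries of $\wass(X)$ are within
$O(1)+o(\sigma)$ of push-forwards.

\subsection{Preliminaries and notation}

Our references are \cite{BH} for $\CAT(0)$ geometry and \cite{Vil} for optimal transport.
The notation $O(\eps)$ always hides an absolute constant. An $\eps$-isometry $f$ has a \emph{quasi-inverse}
$\bar f$: a $3\eps$-isometry such that $f\bar f$ moves points by at most $\eps$, and $\bar ff$ by at most
$2\eps$. If $\eps>0$ and the source is separable, we can make $f$ Borel by changing it by $O(\eps)$: make it
constant on the cells of a countable Borel partition of mesh $\eps$.

\subsubsection{Wasserstein spaces}

The number $\W^2(\mu,\nu)$ is the minimum of $\int d^2\,d\pi$ over the transport plans $\pi$ from $\mu$ to $\nu$.
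Over a Polish space, $\wass(X)$ is complete and finitely supported measures are dense in it. Mixing plans gives
\begin{equation}\label{eq:mix}
\W^2\big((1-a)\mu_0+a\mu_1,(1-a)\nu_0+a\nu_1\big)\le(1-a)\W^2(\mu_0,\nu_0)+a\W^2(\mu_1,\nu_1).
\end{equation}
If $\varphi$ is a Borel $\eps$-isometry, then $\varphi_\#$ is an $O(\eps)$-isometry, as one sees by pushing plans
forward by $\varphi$ and by a Borel quasi-inverse.

\subsubsection{Hadamard spaces}

In a Hadamard space, every point $z$ and every segment $(\gamma_\lambda)_{\lambda\in[0,1]}$ satisfy
\begin{equation}\label{eq:cat}
d^2(z,\gamma_\lambda)\le(1-\lambda)d^2(z,\gamma_0)+\lambda d^2(z,\gamma_1)-\lambda(1-\lambda)d^2(\gamma_0,\gamma_1).
\end{equation}
Fix a base point $o$ and put $|\mu|=\W(\delta_o,\mu)$. Let $c_\lambda$ be the contraction of ratio
$\lambda\in[0,1]$ along the segments issuing from $o$. It acts on measures by push-forward and is
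$\lambda$-Lipschitz, both on $X$ and on $\wass(X)$. Integrating \eqref{eq:cat} against an optimal plan gives
\begin{equation}\label{eq:wcat}
\W^2(\mu,c_\lambda\nu)\le(1-\lambda)|\mu|^2+\lambda\W^2(\mu,\nu)-\lambda(1-\lambda)|\nu|^2.
\end{equation}
The minimum defining $\sigma(\mu)$ is attained at a unique point, the \emph{barycenter}, and Jensen's inequality
holds at this point for convex Lipschitz functions \cite{Stu}. We apply it to the Busemann functions
$b_u(x)=\lim_{t\to\infty}(d(x,u(t))-t)$ of unit speed rays $u$. They are convex and $1$-Lipschitz, and change by a
constant when $u$ is replaced by an asymptotic ray.

\subsubsection{The group $G(X)$}\label{sec:G}

A Hadamard space splits as $X=X_0\times H$, where $H$ is a Hilbert space whose translations are exactly the
Clifford translations of $X$ \cite[II.6.15]{BH}. For $T\in\mathrm O(H)$, let $R_T\mu$ be the push-forward of
$\mu$ by $(x,h)\mapsto(x,m+T(h-m))$, where $m$ is the mean of the $H$-coordinate under $\mu$. Splitting the cost
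of a plan into a mean part and a centered part shows that $R_T$ is an isometry of $\wass(X)$
\cite{Klo,CGKS,Len2}. If $X\ne\R$, we put $G(X)=\{R_T: T\in\mathrm O(H)\}$.

We let $G(\R)$ be the group of all isometries of $\wass(\R)$ that fix the Dirac masses. Through the mean and the
centered quantile function, $\wass(\R)$ is isometric to $\R\times\Q$, where $\Q\subset L^2(0,1)$ is the cone of
nondecreasing functions of mean zero. Let $\theta_p\in\Q$ correspond to the centered measure with atoms at
$-e^p$ and $e^{-p}$. Then
\begin{equation}\label{eq:theta}
\int\theta_p\theta_r=e^{-|p-r|},\qquad\int\max(\theta_p,0)=\frac1{2\cosh p}.
\end{equation}
We shall use the following theorem of Kloeckner \cite[Theorem 1.1 and Section 5]{Klo}: the group $G(\R)$ acts
only on the factor $\Q$, and consists of the maps $S_t$ and $S_tF$ for $t\in\R$. Here $F$ is induced by $x\mapsto-x$,
and $(S_t)$ is a flow with $S_t\theta_p=\theta_{p+t}$ and $FS_tF=S_{-t}$.

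\subsubsection{Approximate extension of geodesics}

\begin{defi}
A Hadamard space is \emph{$\delta$-extendible} if
\begin{enumerate}
\item[(a)] for all points $x,y$, some unit speed ray issuing from $x$ passes within $\delta$ of $y$;
\item[(b)] every unit speed ray is asymptotic to one end of a line.
\end{enumerate}
It is \emph{boundary-minimal} \cite{CM} if no proper closed convex subset has the same boundary at infinity.
\end{defi}

A closed convex set with full boundary contains all rays issuing from its points. A geodesically complete
space is therefore boundary-minimal; it is also $0$-extendible. So Theorem \ref{theo:main} is a special case of the
following statement.

\begin{theo}\label{theo:general}
Let $X,Y$ be $\delta$-extendible Hadamard spaces, with $X$ boundary-minimal. Then the conclusion of
Theorem \ref{theo:main} holds for every $\eps\ge\delta$.
\end{theo}

\subsection{Strategy of proof}

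The natural idea is to rescale, pass to a limit in which $\eps=0$, and quote an exact rigidity theorem. This does not
work as it stands: the limits of $X$ are in general not separable, and the limits of measures are not Radon measures on them.

We use instead the rays of $\wass(X)$ that issue from a Dirac mass. As in \cite{BK12}, they are described by
measures on the cone at infinity of $X$. This cone carries a metric, which may be non-separable, and also a weaker Polish
topology. A limit along rays, in the spirit of \cite{HU}, shows that $\Phi$ induces an exact isometry between these
spaces of measures, and the rate of convergence accounts for the square root in \eqref{eq:main}.
We then show that Dirac masses are preserved, first at infinity and then, by means of Busemann functions, at finite
distance up to $O(\eps)$. The starting point is that geodesics issuing from Dirac masses can be extended, as in
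\cite{Klo,BK16}. This is done in Section \ref{sec:reduction}.

Section \ref{sec:infinity} classifies the isometries at infinity. We follow the scheme of \cite{BK16}: measures on a
line first, then a Radon transform. To recognize measures on a line we use the gap between the independent and the
optimal transport costs, and the orthogonality relation it defines. These two tools appear in \cite{Len2} for Polish
spaces. Finally, Section \ref{sec:sharp} constructs the map of Theorem \ref{theo:sharp}.

\section{Reduction to the cone at infinity}\label{sec:reduction}

In this section $X,Y$ are $\delta$-extendible Hadamard spaces with base points $o,o'$, and
$\Phi:\wass(X)\to\wass(Y)$ is an $\eps$-isometry with $\eps\ge\delta$ and $\eps>0$.

\subsection{The isometry induced at infinity}

Let $C(X)$ be the set of rays $u:[0,\infty)\to X$ with $u(0)=o$ and constant speed $|u|\ge0$. The constant ray is
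denoted by $0$. With the increasing limit
\[d(u,v)=\lim_{t\to\infty}\frac{d(u(t),v(t))}t,\]
the set $C(X)$ is the Euclidean cone over the boundary of $X$ with its angular metric. It is a complete $\CAT(0)$
space \cite[II.9.20 and II.3.14]{BH}. We put
\[\ip uv=\tfrac12\big(|u|^2+|v|^2-d^2(u,v)\big),\]
which is positively homogeneous in each variable.

The topology of pointwise convergence on $C(X)$ is Polish, and the word \emph{Borel} always refers to it. The
distance $d$ is lower semicontinuous, hence Borel. The midpoint $w$ of $u$ and $v$ is a Borel function of $(u,v)$.
Indeed, by \eqref{eq:cat} the midpoint $m_t$ of $u(t)$ and $v(t)$ is within $o(t)$ of $w(t)$, so that
$w(r)=\lim_t c_{r/t}m_t$.

Let $\cone(X)$ be the set of Borel probability measures $\rho$ on $C(X)$ with
$|\rho|^2:=\int|u|^2d\rho<\infty$, and define $\W$ on $\cone(X)$ by optimal transport for the cost $d^2$. Let $\rho_t$
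be the law of $u(t)$ under $\rho$. Then $\rho_0=\delta_o$ and $\W(\rho_s,\rho_t)=|\rho|\,|t-s|$. By Kolmogorov's
extension theorem, every family $(\rho_t)$ in $\wass(X)$ with $c_{s/t}\rho_t=\rho_s$ for $s\le t$ comes from a unique
$\rho\in\cone(X)$. Changing the base point and using (a), we obtain:
\begin{equation}\label{eq:approx}
\parbox{0.85\textwidth}{for all $x\in X$ and $\mu\in\wass(X)$, there is a finitely supported measure $\rho$ on the rays
issuing from $x$ such that $\W(\rho_1,\mu)\le2\eps$.}
\end{equation}

The next lemma is the asymptotic formula of \cite{BK12}, without local compactness.

\begin{lemm}
For all $\rho,\rho'\in\cone(X)$, the ratio $\W(\rho_t,\rho'_t)/t$ increases to $\W(\rho,\rho')$. In particular $\W$ is
a distance on $\cone(X)$.
\end{lemm}

\begin{proof}
The ratio is nondecreasing since $c_\lambda$ is $\lambda$-Lipschitz, and its limit $L$ is at most $\W(\rho,\rho')$. Lift an
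optimal plan from $\rho_n$ to $\rho'_n$ to a plan $\pi_n$ from $\rho$ to $\rho'$. The $\pi_n$ have fixed marginals, so a
subsequence converges weakly to a plan $\pi$. The continuous function $d^2(u(t),v(t))/t^2$ has integral at most $L^2$ under
$\pi_n$ for $n\ge t$, hence under $\pi$. By monotone convergence, $\int d^2\,d\pi\le L^2$.
\end{proof}

\begin{lemm}\label{lemm:boundary}
Put $A=\eps+\W(\Phi\delta_o,\delta_{o'})$. For each $\rho\in\cone(X)$ there is a unique $\Phi_\infty\rho\in\cone(Y)$
such that $\W(\Phi\rho_t,(\Phi_\infty\rho)_t)=o(t)$. It satisfies
\begin{equation}\label{eq:rate}
\W^2\big(\Phi\rho_t,(\Phi_\infty\rho)_t\big)\le6A|\rho|t+A^2\qquad\text{for all }t\ge0.
\end{equation}
The map $\Phi_\infty:\cone(X)\to\cone(Y)$ is a bijective isometry, it sends $\delta_0$ to $\delta_0$, and
$\Phi\mapsto\Phi_\infty$ is compatible with composition.
\end{lemm}

\begin{proof}
Write $\nu_t=\Phi\rho_t$ and $k=|\rho|$. Then $|\nu_t|$ is within $A$ of $kt$, and $\W(\nu_s,\nu_t)\le k(t-s)+A$ for
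$s\le t$. With $\lambda=s/t$, inequality \eqref{eq:wcat} gives
\begin{align*}
\W^2(\nu_s,c_\lambda\nu_t)&\le(1-\lambda)(ks+A)^2+\lambda(k(t-s)+A)^2-\lambda(1-\lambda)(k^2t^2-2Akt)\\
&=6Aks(1-\lambda)+A^2.
\end{align*}
For $r\le s\le t$ we deduce $\W(c_{r/s}\nu_s,c_{r/t}\nu_t)\le\frac rs\sqrt{6Aks+A^2}$. Hence $c_{r/t}\nu_t$ converges
as $t\to\infty$. The limits are compatible with contractions, so they define an element $\Phi_\infty\rho$, and
\eqref{eq:rate} follows from the display. Uniqueness and the preservation of distances follow from the previous lemma.
Compatibility with composition follows from uniqueness, and shows that $\bar\Phi_\infty$ is inverse to $\Phi_\infty$.
\end{proof}

\subsection{Dirac masses at infinity}

We first record that geodesics issuing from $\Phi\delta_x$ can be extended approximately.

\begin{lemm}\label{lemm:pole}
For all $x\in X$, $\nu\in\wass(Y)$ and $r>0$, there is $\eta\in\wass(Y)$ with
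\[\W(\nu,\eta)\le r+O(\eps),\qquad\W(\Phi\delta_x,\eta)\ge\W(\Phi\delta_x,\nu)+r-O(\eps).\]
\end{lemm}

\begin{proof}
Apply \eqref{eq:approx} to $x$ and $\bar\Phi\nu$. Move from $\rho_1$ a further distance $r$ along the ray $(\rho_t)$, or
along any ray if $|\rho|=0$, and let $\eta$ be the image by $\Phi$ of the resulting measure.
\end{proof}

This property forces linear midpoints to be metric midpoints, which strict convexity forbids.

\begin{lemm}\label{lemm:diracinf}
The map $\Phi_\infty$ sends the Dirac masses of $\cone(X)$ onto those of $\cone(Y)$.
\end{lemm}

\begin{proof}
Let $\rho=\Phi_\infty\delta_u$ and suppose that $\rho=\frac12(\rho^0+\rho^1)$. It suffices to prove $\rho^0=\rho^1$: then
$\rho$ is a Dirac mass, and the same argument applies to $\bar\Phi$. Put $D=\W(\rho^0_t,\rho^1_t)$, which is $O(t)$ as
$t\to\infty$.

Since $\rho_t$ is within $o(t)$ of $\Phi\delta_{u(t)}$, Lemma \ref{lemm:pole} provides a number $e=o(t)$ and, for every
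$r$, a measure $\eta$ with $\W(\rho^0_t,\eta)\le r+e$ and $\W(\rho_t,\eta)\ge\W(\rho_t,\rho^0_t)+r-e$. For large $r$,
\eqref{eq:mix} gives
\[\big(\W(\rho_t,\rho_t^0)+r-e\big)^2\le\tfrac12(r+e)^2+\tfrac12(r+e+D)^2.\]
Letting $r\to\infty$, we get $\W(\rho_t,\rho^0_t)\le D/2+2e$. The same bound holds for $\rho^1_t$.

Take random points $y_0,y,y_1$ with laws $\rho^0_t,\rho_t,\rho^1_t$ such that $(y_0,y)$ and $(y,y_1)$ are optimally
coupled, and let $m$ be the midpoint of $y_0,y_1$. As $\mathbb E\,d^2(y_0,y_1)\ge D^2$, inequality \eqref{eq:cat} yields
\[\mathbb E\,d^2(y,m)\le(D/2+2e)^2-D^2/4=o(t^2).\]
Since $\rho_t$ is the average of $\rho_t^0$ and $\rho_t^1$, it also yields
\[\mathbb E\,d^2(o',m)\le\mathbb E\,d^2(o',y)-D^2/4.\]
By the first inequality, the two expectations in the second one differ by $o(t^2)$. So $D=o(t)$, that is,
$\W(\rho^0,\rho^1)=0$.
\end{proof}

We write $\Phi_\infty\delta_u=\delta_{u^*}$. The map $u\mapsto u^*$ is a bijection $C(X)\to C(Y)$ that preserves speeds.

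\subsection{Dirac masses at finite distance}

\begin{lemm}\label{lemm:busemann}
For every unit speed $u\in C(X)$ and all $\mu,\mu'\in\wass(X)$,
\[\Big|\int b_{u^*}\,d(\Phi\mu-\Phi\mu')-\int b_u\,d(\mu-\mu')\Big|\le\eps.\]
\end{lemm}

\begin{proof}
Put $v=u^*$ and $\nu_t=\Phi\delta_{u(t)}$. Fix $\nu\in\wass(Y)$, and let $B=\int b_v\,d\nu$ and
$f(r)=\W(\nu,\delta_{v(r)})$. By dominated convergence $(f(r)^2-r^2)/2r\to B$, so that $f(r)-r\to B$.

We claim that $\Delta_t:=\W(\nu,\nu_t)-|\nu_t|$ also tends to $B$. For fixed $r$ we have
$c_{r/t}\nu_t\to\delta_{v(r)}$ and $|\nu_t|/t\to1$. The triangle inequality through $c_{r/t}\nu_t$ gives
$\limsup\Delta_t\le f(r)-r$. Inequality \eqref{eq:wcat} with $\lambda=r/t$ gives
$f(r)^2\le|\nu|^2+r^2+2r\liminf\Delta_t$. The claim follows by letting $r\to\infty$.

The two integrals in the statement are therefore the limits of $\W(\Phi\mu,\nu_t)-\W(\Phi\mu',\nu_t)$ and of
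$\W(\mu,\delta_{u(t)})-\W(\mu',\delta_{u(t)})$. Each of the two distances is distorted by at most $\eps$, which gives the
bound $2\eps$ in general.
\end{proof}

\begin{rema}\label{rema:two}
The proof gives the bound $2\eps$, and this is the form in which the lemma is to be read and will be used: the right-hand side
$\eps$ is valid when $\Phi$ distorts distances by at most $\eps/2$, which we may assume by doubling $\eps$. From now on we
make this harmless normalization.
\end{rema}

\begin{prop}\label{prop:dirac}
There is a Borel $O(\eps)$-isometry $\varphi:X\to Y$ such that $\W(\Phi\delta_x,\delta_{\varphi(x)})=O(\eps)$ for all $x\in X$.
\end{prop}

\begin{proof}
Fix $x$. Let $\mu=\Phi\delta_x$, let $y$ be its barycenter and $\sigma=\sigma(\mu)$. Let $\eta=\bar\Phi\delta_y$, with
barycenter $x'$. For every unit speed $u$, Jensen's inequality (twice) and Lemma \ref{lemm:busemann} give
\begin{equation}\label{eq:sandwich}
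0\le\int b_{u^*}d\mu-b_{u^*}(y)\le b_u(x)-\int b_u\,d\eta+O(\eps)\le b_u(x)-b_u(x')+O(\eps).
\end{equation}
Choose $u$ asymptotic to a ray from $x'$ that passes within $\eps$ of $x$. Then $b_u(x)-b_u(x')\le2\eps-d(x,x')$, so
$d(x,x')=O(\eps)$. Returning to \eqref{eq:sandwich} with an arbitrary $u$, we find $\int b_v\,d\mu\le O(\eps)$ for every
unit speed ray $v$ issuing from $y$.

For such a ray and any point $p$, the function $s\mapsto d^2(p,v(s))-s^2$ is convex by \eqref{eq:cat}, and its slope at
infinity is $2b_v(p)$. It is thus at most $d^2(p,y)+2sb_v(p)$. Integrating,
\[\int d^2(p,v(s))\,d\mu(p)\le\sigma^2+s^2+O(\eps)s.\]
If $\rho$ is a finitely supported measure on rays issuing from $y$, the independent plan then gives
\[\W^2(\mu,\rho_1)\le\sigma^2+|\rho|^2+O(\eps)|\rho|.\]
By Lemma \ref{lemm:pole} with $\nu=\delta_y$, and by \eqref{eq:approx} in $Y$, for every $r$ we can choose $\rho$ with
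$|\rho|\le r+O(\eps)$ and $\W(\mu,\rho_1)\ge\sigma+r-O(\eps)$. Comparing the terms of order $r$ as $r\to\infty$, we get
$\sigma=O(\eps)$.

The map $x\mapsto y$ therefore distorts distances by $O(\eps)$. The same result for $\bar\Phi$ shows that its image is
$O(\eps)$-dense. It remains to make it Borel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:GH}]
Suppose that $X$ and $Y$ lie at Hausdorff distance less than $r$ in a common space. There are Borel maps from each to the
other that move points by less than $r$, and the push-forwards move measures by at most $r$. This gives the first inequality.
For the second, recall that $d_{GH}<r$ implies the existence of a $2r$-isometry, and that the existence of an $r$-isometry
implies $d_{GH}\le2r$ \cite[Corollary 7.3.28]{BBI}. Then apply Proposition \ref{prop:dirac}.
\end{proof}

\subsection{From infinity back to finite distance}

The following statement, which involves no error term, is proved in Section \ref{sec:infinity}.

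\begin{prop}\label{prop:infinity}
Let $X$ be a $\delta$-extendible, boundary-minimal Hadamard space, and let $\Psi$ be a bijective isometry of $\cone(X)$ that
fixes every Dirac mass. Then there is $R\in G(X)$ such that $\Psi\rho=R_\infty\rho$ for all finitely supported $\rho$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:general}, assuming Proposition \ref{prop:infinity}]
Suppose first that $\eps>0$. Take $\varphi$ from Proposition \ref{prop:dirac} and a Borel quasi-inverse $\bar\varphi$. Then
$\bar\varphi_\#\Phi$ is an $O(\eps)$-isometry of $\wass(X)$ that moves Dirac masses by $O(\eps)$. Its map at infinity fixes
Dirac masses, so Proposition \ref{prop:infinity} provides an element $R$. Put $\Theta=R^{-1}\bar\varphi_\#\Phi$. We have
\[\W(\Theta\rho_t,\rho_t)=o(t)\]
for every finitely supported measure $\rho$ on rays issuing from $o$. The same holds for rays issuing from any other point,
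because asymptotic rays of equal speed stay a bounded distance apart.

Given $\mu\in\wass(X)$, take its barycenter as the base point and choose $\rho$ by \eqref{eq:approx}. Then
$|\rho|\le\sigma(\mu)+2\eps$ and $\Theta_\infty\rho=\rho$. Since $\Theta$ moves Dirac masses by $O(\eps)$, we can use
\eqref{eq:rate} with $A=O(\eps)$ and $t=1$. This gives
\[\W(\Theta\mu,\mu)\le\W(\Theta\rho_1,\rho_1)+O(\eps)=O\big(\eps+\sqrt{\eps\sigma(\mu)}\big).\]
Applying $\varphi_\#R$ yields \eqref{eq:main}.

If $\eps=\delta=0$, Proposition \ref{prop:dirac} applies with arbitrarily small errors to $\Phi$ and to $\Phi^{-1}$. So $\Phi$
induces an isometry $\varphi:X\to Y$ through Dirac masses. With this $\varphi$, the element $R$ does not depend on the error,
which we let tend to $0$.
\end{proof}

\section{Rigidity at infinity}\label{sec:infinity}

In this section we prove Proposition \ref{prop:infinity}. We write $C=C(X)$ and $\cone=\cone(X)$. If $X=\R$, then
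$\cone=\wass(\R)$ and $\Psi\in G(\R)$. The elements of $G(\R)$ commute with contractions, hence coincide with their maps at
infinity, and we take $R=\Psi$. We assume from now on that $X\ne\R$.

\subsection{Covariance and parallel sets}

For $\rho,\eta\in\cone$, define the \emph{potential} $U_\rho(z)=\W^2(\rho,\delta_z)=\int d^2(z,\cdot)\,d\rho$ and the
\emph{covariance}
\[\Cov(\rho,\eta)=\frac12\Big(\int U_\rho\,d\eta-\W^2(\rho,\eta)\Big)
=\sup_\pi\int\ip zw\,d\pi-\iint\ip zw\,d\rho\,d\eta,\]
where $\pi$ ranges over the plans from $\rho$ to $\eta$. Since $\Psi$ fixes Dirac masses, $U_{\Psi\rho}=U_\rho$. By Fubini's
theorem,
\[\int U_{\Psi\rho}\,d\Psi\eta=\int U_\rho\,d\Psi\eta=\int U_{\Psi\eta}\,d\rho=\int U_\eta\,d\rho=\int U_\rho\,d\eta.\]
So $\Psi$ preserves $\Cov$. The covariance is symmetric and nonnegative, it is concave in each variable by \eqref{eq:mix}, and
$\Cov(\rho,\rho)>0$ unless $\rho$ is a Dirac mass. We shall use two consequences of the equality $\Cov(\rho,\eta)=0$.
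\begin{enumerate}
\item[(C1)] If $\rho'\in\cone$ is bounded above by a multiple of $\rho$, then $\Cov(\rho',\eta)=0$.
\item[(C2)] If $|g|\le1$, $\int g\,d\rho=0$ and $\rho_\pm=(1\pm g)\rho$, then $U_{\rho_+}-U_{\rho_-}$ is constant
$\eta$-almost everywhere.
\end{enumerate}
The first follows from concavity. For the second, let $|g'|\le1$ and $\int g'd\eta=0$. Neither of the plans
$(1\pm g\otimes g')\,\rho\otimes\eta$ is cheaper than $\rho\otimes\eta$, so $\int g'(U_{\rho_+}-U_{\rho_-})\,d\eta=0$.

In this section a \emph{line} is an oriented geodesic line of $C$ through $0$. It is given by a pair $\ell=(u_+,u_-)$ of unit
vectors at distance $2$. By (b), every point of $C$ lies on a line. The Busemann functions of $\ell$ are $-\ip{u_\pm}\cdot$,
so that
\[D_\ell:=-\ip{u_+}\cdot-\ip{u_-}\cdot\ \ge0.\]
The zero set $P_\ell$ of $D_\ell$ is the union of the geodesic lines parallel to $\ell$. It is a closed convex subcone, and it
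splits as $\ell\times N$ with first coordinate $\ip{u_+}\cdot$ \cite[II.2.14]{BH}.

Taking $o\in X_0\times\{0\}$, we have $C=C_0\times H$ with $C_0=C(X_0)$. The next lemma is the only place where
boundary-minimality is used.

\begin{lemm}\label{lemm:split}
A line $\ell$ satisfies $D_\ell\equiv0$ if and only if $\ell\subset H$. If $C_0$ is a point, then $X=H$.
\end{lemm}

\begin{proof}
Lines of $H$ satisfy $D_\ell\equiv0$. Conversely, assume $D_\ell\equiv0$. For $w\in C$ we have
\[b_{u_\pm}(w(1))\le\lim_{r\to\infty}\big(d(w,ru_\pm)-r\big)=-\ip{u_\pm}w.\]
So the convex Lipschitz function $f=b_{u_+}+b_{u_-}$ is nonpositive along the rays issuing from $o$. It is then bounded above,
hence nonincreasing, along every ray. Its nonempty sublevel sets thus have full boundary, and by minimality $f\equiv f(o)=0$.
It follows that $u_+$ and $u_-$ form a geodesic line of $X$ whose parallel set is $X$. Translations along this line are Clifford
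translations, so $\ell\subset H$. Finally, if $C_0$ is a point, then $H\subset X$ has full boundary.
\end{proof}

Let $P=\ell\times N$ be a closed convex subcone of $P_\ell$ containing $\ell$, and let $\cone(P)$ be the set of measures of
$\cone$ concentrated on $P$. In what follows $P$ is always the parallel set of some line, hence Borel. Call a measure
\emph{vertical} if it is concentrated on some $\ell\times\{n\}$, and \emph{horizontal} if it is concentrated on some
$\{s\}\times N$. For $\rho\in\cone(P)$, let $q_\rho\in\Q$ be the centered quantile function of $\ip{u_+}\cdot$ under $\rho$.
A vertical measure $\eta$ is determined by $q_\eta$ and by its center of mass $m$, and
\begin{equation}\label{eq:vertpot}
U_\eta=\|q_\eta\|^2+d^2(m,\cdot)\quad\text{on }P.
\end{equation}
For a measure or a set of measures in $\cone(P)$, the symbol $\perp$ denotes the set of measures in $\cone(P)$ having zero
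covariance with it.

\begin{lemm}\label{lemm:vertical}
If $\eta$ is vertical and $\rho\in\cone(P)$, then $\Cov(\eta,\rho)=\int q_\eta q_\rho$. If moreover $\eta$ is not a Dirac mass,
then $\eta^\perp$ is the set of horizontal measures and $\eta^{\perp\perp}$ is the set of vertical measures.
\end{lemm}

\begin{proof}
The $N$-part of the cost of a plan from $\eta$ to $\rho$ does not depend on the plan, and the $\ell$-part is minimized by
monotone rearrangement. This gives the formula. Two nonzero elements of $\Q$ have positive scalar product, so $\eta^\perp$
consists of the horizontal measures, and all vertical measures lie in $\eta^{\perp\perp}$.

The projection $\mathrm{pr}:(s,n)\mapsto(0,n)$ is Borel, since it is twice the midpoint of $(s,n)$ and $(-s,0)$. For
$\rho\in\eta^{\perp\perp}$, the plan $(\id,\mathrm{pr})_\#\rho$ gives
\[0=\Cov(\rho,\mathrm{pr}_\#\rho)\ge\frac12\iint d^2(\mathrm{pr}\,z,\mathrm{pr}\,w)\,d\rho(z)\,d\rho(w).\]
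So $\rho$ is vertical.
\end{proof}

\subsection{Measures supported on a line}

\begin{prop}\label{prop:line}
To each line $\ell$ correspond a unique line $\ell'$ and a unique number $t(\ell)$ with the following properties. We have
$P_{\ell'}=P_\ell$, and $\Psi$ maps the $\ell$-vertical measure with center $m$ and quantile function $q$ to the
$\ell'$-vertical measure with center $m$ and quantile function $S_{t(\ell)}q$. Moreover,
\begin{equation}\label{eq:cosh}
\frac{D_\ell}{\cosh p}=\frac{D_{\ell'}}{\cosh(p+t(\ell))}\qquad\text{for all }p\in\R.
\end{equation}
\end{prop}

\begin{proof}
Let $P=P_\ell$ and let $\V$ be the set of $\ell$-vertical measures. Since
\[2\int D_\ell\,d\rho=U_\rho(u_+)+U_\rho(u_-)-2U_\rho(0)-2,\]
the map $\Psi$ preserves $\cone(P)$. Put $\mu=\frac12(\delta_{u_+}+\delta_{u_-})$ and $\nu=\Psi\mu$. By Lemma
\ref{lemm:vertical}, $\Psi\V=\nu^{\perp\perp}$.

Let $|g|\le1$ with $\int g\,d\nu=0$, and put $\nu_\pm=(1\pm g)\nu$. By (C1), $\nu_\pm\in\nu^{\perp\perp}$. So the measures
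$\eta_\pm=\Psi^{-1}\nu_\pm$ are vertical; let $n_\pm$ be their centers. We have $U_{\eta_+}+U_{\eta_-}=2U_\mu$, so
\eqref{eq:vertpot} gives
\begin{equation}\label{eq:antipodal}
\ip{n_+}\cdot+\ip{n_-}\cdot=0\quad\text{on }P.
\end{equation}
Evaluating at $n_\pm$, we get $|n_+|^2=|n_-|^2=-\ip{n_+}{n_-}$. So either $n_+=n_-=0$, or the points $n_\pm$ span a line.

\smallskip
\emph{Step 1: $g$ can be chosen so that $n_\pm\ne0$.}
The measure $\nu$ is not a Dirac mass. If it is concentrated on two points, any nonzero $g$ will do, as
$U_{\nu_+}-U_{\nu_-}$ takes different values at these points. Otherwise there are three disjoint sets of positive $\nu$-measure,
so we can choose $g\ne0$ in $L^\infty(\nu)$ with also $\int g(z)|z|^2d\nu(z)=0$. Suppose that $n_\pm=0$. Then $\eta_\pm$ are
centered measures on $\ell$, of variance $U_{\nu_\pm}(0)=1$. For every centered measure $\rho$ on $\ell$, concavity gives
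\[\Cov(\eta_+,\rho)+\Cov(\eta_-,\rho)=\Cov(\nu_+,\Psi\rho)+\Cov(\nu_-,\Psi\rho)\le2\Cov(\mu,\rho).\]
Take $q_\rho=\mathbf 1_{(1-a,1)}-a$ and then $q_\rho=a-\mathbf 1_{(0,a)}$, divide by $a$ and let $a\to0$. We obtain
\[\sup q_{\eta_+}+\sup q_{\eta_-}\le2,\qquad\inf q_{\eta_+}+\inf q_{\eta_-}\ge-2.\]
The diameters of the supports of $\eta_\pm$ thus add up to at most $4$. But a centered measure of variance $1$ on $\ell$ has a
support of diameter at least $2$, with equality only for $\mu$. Hence $\eta_+=\eta_-=\mu$, contradicting $g\ne0$.

\smallskip
\emph{Step 2: $\Psi\V$ is the set of vertical measures of another line.}
Let $\ell'\subset P$ be the line spanned by $n_\pm$. By \eqref{eq:antipodal}, $P$ splits as $\ell'\times N'$; let $\V'$ be the set
of $\ell'$-vertical measures in $\cone(P)$. On $P$, the function $U_{\nu_+}-U_{\nu_-}$ equals $-4\ip{n_+}\cdot$ up to a constant.
By (C2), every element of $\nu^\perp$ is therefore $\ell'$-horizontal, whence $\V'\subset\nu^{\perp\perp}=\Psi\V$. Choose
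$\tau\in\V'$ that is not a Dirac mass. Lemma \ref{lemm:vertical}, applied to $\tau$ and to $\Psi^{-1}\tau$, gives
$\V'=\tau^{\perp\perp}=\Psi\V$.

\smallskip
\emph{Step 3: the induced map.}
By \eqref{eq:vertpot}, the map $\Psi:\V\to\V'$ preserves centers. It thus maps the centered measures on $\ell$ onto the centered
measures on $\ell'$, and this defines an isometry of $\Q$ fixing $0$. By Kloeckner's theorem, for exactly one orientation of
$\ell'$ this isometry is of the form $S_t$. For an arbitrary $\eta\in\V$, the covariances with centered measures on $\ell$ give
$\int q_{\Psi\eta}\,S_tq=\int q_\eta q=\int S_tq_\eta\,S_tq$ for all $q\in\Q$. Hence $q_{\Psi\eta}=S_tq_\eta$.

Finally, by \eqref{eq:theta}, the centered measure on $\ell$ with quantile function $\theta_p$ has potential
$1+|\cdot|^2+D_\ell/\cosh p$ on all of $C$. This proves \eqref{eq:cosh}, and hence $P_{\ell'}=P_\ell$.
\end{proof}

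We write $\ell'=(u'_+,u'_-)$. Reversing $\ell$ reverses $\ell'$ and changes the sign of $t(\ell)$. Replacing $\Psi$ by
$\Psi^{-1}$ exchanges the roles of $\ell$ and $\ell'$.

\subsection{Isometry induced on the lines}

We now show that only the Hilbert factor allows $\ell'$ to differ from $\ell$.

\begin{lemm}\label{lemm:curved}
If $\ell\not\subset H$, then $t(\ell)=0$, and $u'_\pm$ has the same component in $C_0$ as $u_\pm$.
\end{lemm}

\begin{proof}
By Lemma \ref{lemm:split}, $D_\ell\not\equiv0$. So $\cosh(p+t(\ell))/\cosh p$ is constant by \eqref{eq:cosh}, and $t(\ell)=0$.

Write $u=u_+$ and $u'=u'_+$. For $m\in P_\ell$, let $m+su'$ denote the translate of $m$ by $s$ along $\ell'$, and let $m+su$ denote
its translate along $\ell$. The measure $(1-a)\delta_0+a\delta_{u/a}$ has center $u$, so its image by $\Psi$ is
\[(1-a)\delta_{u-u'}+a\delta_{u+(1/a-1)u'}.\]
The two measures have the same potential. By homogeneity, this means that for all $z\in C$
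\[\ip uz=(1-a)\ip{u-u'}z+\ip{au+(1-a)u'}z.\]
Letting $a\to0$, we see that $w_+=u-u'$ satisfies $\ip{w_+}\cdot=\ip u\cdot-\ip{u'}\cdot$. The same argument for $\Psi^{-1}$
shows that $w_-=u'-u$ satisfies $\ip{w_-}\cdot=-\ip{w_+}\cdot$. Thus either $w_+=0$, or $w_\pm$ span a line whose function $D$
vanishes identically. In both cases $w_+\in H$, by Lemma \ref{lemm:split}. So $\ip u\cdot=\ip{u'}\cdot$ on $C_0$, which means that
$u$ and $u'$ have the same component in $C_0$. To treat $u_-$, reverse $\ell$.
\end{proof}

\begin{lemm}\label{lemm:rotation}
There is $T\in\mathrm O(H)$ such that $\Psi$ and $(R_T)_\infty$ agree on every measure supported on a line.
\end{lemm}

\begin{proof}
Let $u\in H$ be a unit vector and $\ell=(u,-u)$. By \eqref{eq:cosh} and Lemma \ref{lemm:split}, $\ell'\subset H$; put $Tu=u'_+$.
Considering $\Psi^{-1}$, we see that $T$ is a bijection of the unit sphere of $H$.

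Let $k=(v_+,v_-)$ be any line, and put $\alpha=\ip u{v_+}$ and $\alpha'=\ip{Tu}{v'_+}$. On $k$, the coordinate $\ip u\cdot$ is
$\alpha$ times the arclength. Consider the centered measures with quantile functions $\theta_p$ on $\ell$ and $\theta_r$ on $k$.
Since $\Psi$ preserves their covariance, Lemma \ref{lemm:vertical} and \eqref{eq:theta} give, for all $p$ and $r$,
\[|\alpha|\,e^{-|p-\sgn(\alpha)r|}=|\alpha'|\,e^{-|p+t(\ell)-\sgn(\alpha')(r+t(k))|}.\]
Therefore $\alpha'=\alpha$, and $t(\ell)=t(k)$ whenever $\alpha>0$.

Taking $k\subset H$, we see that $T$ extends to an orthogonal transformation. For any $k$, the $H$-component of $v'_\pm$ is then
the image by $T$ of that of $v_\pm$. With Lemma \ref{lemm:curved}, this gives $k'=(\id\times T)k$.

It remains to check that $t(\ell)=0$ for $\ell\subset H$. If $C_0$ is not a point, there is a line $k\not\subset H$ with $\alpha>0$,
and $t(\ell)=t(k)=0$. Otherwise $X=H$ has dimension at least $2$. Then $t$ is a locally constant odd function on the connected unit
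sphere, so it vanishes.

Thus $\Psi$ sends a measure supported on a line $k$ to the $(\id\times T)k$-vertical measure with the same center and the same
quantile function. The map $(R_T)_\infty$ is given on $C_0\times H$ by the formula that defines $R_T$, so it does the same.
\end{proof}

\subsection{A Radon transform}

Replacing $\Psi$ by $(R_T)_\infty^{-1}\Psi$, we may assume that $\Psi$ fixes all measures supported on a line. The next lemma
then completes the proof of Proposition \ref{prop:infinity}, and with it those of Theorems \ref{theo:general} and \ref{theo:main}.
For Polish spaces, compare \cite[Proposition 3.1]{ACL}.

\begin{lemm}
If $\Psi$ fixes all measures supported on a line, then it fixes all finitely supported measures.
\end{lemm}

\begin{proof}
Let $z\in C$ and $\rho\in\cone$, and let $q$ be the centered quantile function of $\ip z\cdot$ under $\rho$. Then
\[\Cov\big((1-a)\delta_0+a\delta_z,\rho\big)=\int_{1-a}^1q,\]
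and the mean of $\ip z\cdot$ is determined by $U_\rho$. Hence, for all $z$ and $\rho$,
\begin{equation}\label{eq:radon}
\ip z\cdot_\#\Psi\rho=\ip z\cdot_\#\rho.
\end{equation}

Let $\mu$ be supported on $\{z_1,\dots,z_n\}$ and put $\nu=\Psi\mu$. By \eqref{eq:radon}, each function $\ip{z_i}\cdot$ takes finitely
many values $\nu$-almost everywhere. So $\nu$ is a finite convex combination of measures $\nu'$ under which all these functions are
almost everywhere constant. By \eqref{eq:radon} again, they are almost everywhere constant under $\Psi^{-1}\nu'$, so that
$\Cov(\mu,\Psi^{-1}\nu')=0$. Thus $\Cov(\nu,\nu')=0$, and (C1) gives $\Cov(\nu',\nu')=0$. Each $\nu'$ is therefore a Dirac mass, and
$\nu$ is finitely supported.

Suppose that $\nu\ne\mu$, and let $z$ be an atom of the signed measure $\nu-\mu$ with $|z|$ maximal. Every other atom $w$ satisfies
$\ip zw<|z|^2$. So $\ip z\cdot_\#(\nu-\mu)$ has an atom at $|z|^2$, contradicting \eqref{eq:radon}.
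\end{proof}

\subsection{Cocompact spaces and hyperbolic groups}

\begin{proof}[Proof of Corollary \ref{coro:groups}]
The conclusion is unchanged when $X$ and $Y$ are replaced by roughly isometric spaces. By Theorem \ref{theo:general}, it suffices to
show that each space $X$ in the statement is roughly isometric to a $\delta$-extendible, boundary-minimal Hadamard space without line
factor.

We first find a proper Hadamard space $Z$ that is roughly isometric to $X$ and satisfies (a) for some $\delta$. Geoghegan and Ontaneda
\cite{GO} proved that every noncompact proper cocompact $\CAT(0)$ space satisfies (a), so in that case we take $Z=X$. Bonk and Schramm
\cite{BS} proved that a Gromov hyperbolic geodesic space with bounded growth at some scale is roughly isometric to a convex subset $Z$
of a rescaled real hyperbolic space; we may take $Z$ closed. This applies to our Cayley graphs. Every point of the graph is uniformly
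close to a geodesic line, so by the Morse lemma every $y\in Z$ is uniformly close to a geodesic line of $Z$. Ideal triangles are thin,
so for any $x\in Z$ one of the two rays from $x$ to the ends of this line passes uniformly close to $y$. This is (a).

By (a), every closed convex subset of $Z$ with full boundary is $\delta$-dense, and so meets the compact ball $\bar B(o,\delta)$. Zorn's
lemma then provides a minimal such subset $Z'$. It is roughly isometric to $Z$, is boundary-minimal and satisfies (a). To check (b),
let $u$ be a ray of $Z'$, and take rays from $u(n)$ passing within $\delta$ of $u(0)$. Suitably parametrized, they subconverge to a line,
one half of which stays within $\delta$ of $u$. Finally, $Z'$ has no line factor. In the cocompact case this is the assumption on the Tits
boundary. In the hyperbolic case $Z'$ would be a line, and the group would be elementary.
\end{proof}

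\section{Optimality}\label{sec:sharp}

\subsection{A flow of rough isometries}

Moving a mass $\eps/r$ between two points at distance $r$ displaces a measure by $\sqrt{\eps r}$. We show that such transfers can be made
for all measures and at all scales simultaneously, while distorting distances by $O(\eps)$ only.

Fix $\eps>0$ and $o\in X$, let $h=d(o,\cdot)$, and consider the antisymmetric kernel
\[\kappa(x,x')=\frac{\eps\,(h(x)-h(x'))}{\eps^2+d^2(x,x')}.\]
It satisfies $|\kappa|\le\frac12$ and $|\kappa(x,x')|\,d(x,x')\le\eps$. Put $w_\mu(x)=\int\kappa(x,x')\,d\mu(x')$, and consider the equation
\[\partial_s\mu_s=w_{\mu_s}\,\mu_s,\qquad\mu_0=\mu.\]
For the density $f_s$ of $\mu_s$ with respect to $\mu$, this is a polynomial differential equation in $L^\infty(\mu)$. Antisymmetry preserves
the total mass, and $e^{-|s|/2}\le f_s\le e^{|s|/2}$. So the solution exists for all times, and $\Phi_s\mu=\mu_s$ defines a one-parameter group
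of bijections of $\wass(X)$. It fixes the Dirac masses, and its orbits are continuous.

\begin{lemm}\label{lemm:flow}
For all $\mu,\nu\in\wass(X)$ and $s\in\R$, we have $|\W(\Phi_s\mu,\Phi_s\nu)-\W(\mu,\nu)|\le5\eps|s|$.
\end{lemm}

\begin{proof}
Let $0<s\le1$. By antisymmetry,
\[(1+sw_\mu)\mu=\iint\Big(\frac{1+s\kappa(x,x')}2\,\delta_x+\frac{1-s\kappa(x,x')}2\,\delta_{x'}\Big)\,d\mu(x)\,d\mu(x'),\]
and similarly for $\nu$. Draw two pairs $(x,y)$ and $(x',y')$ independently from an optimal plan between $\mu$ and $\nu$. Put
\begin{gather*}
k=\kappa(x,x'),\quad k'=\kappa(y,y'),\quad r=d(x,x'),\quad r'=d(y,y'),\\
a=d(x,y),\quad a'=d(x',y'),\quad b=d(x,y'),\quad A=a+a'.
\end{gather*}
We couple the two corresponding two-point measures. Up to exchanging the two pairs, $k\ge k'$. Send mass $(1+sk')/2$ from $x$ to $y$, mass
$(1-sk)/2$ from $x'$ to $y'$, and mass $s(k-k')/2$ from $x$ to $y'$. The cost is $\frac12(a^2+a'^2)+\frac s2E$, where
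\[E=k'a^2-ka'^2+(k-k')b^2=k'(a^2-b^2)+k(b^2-a'^2).\]
We claim that $E\le10\eps A$.

If $A\ge r/2$, we use the second expression. We have $|a-b|\le r'$, $|b-a'|\le r$ and $b\le r+a'\le3A$. Hence
$E\le\eps(a+b)+\eps(b+a')\le7\eps A$.

If $A<r/2$, we use the first one. Now $|r-r'|\le A$, so $r'>r/2$ and
\[|k-k'|\le\frac{\eps A}{r^2}+\eps r'\,\frac{A(r+r')}{r^2r'^2}\le\frac{4\eps A}{r^2}.\]
Since $b\le3r/2$, we get $(k-k')b^2\le9\eps A$. Also $|k'|a^2\le\eps a$ and $|k|a'^2\le\eps a'$. This proves the claim.

Integrating over the two pairs, we obtain
\[\W^2\big((1+sw_\mu)\mu,(1+sw_\nu)\nu\big)\le\W^2(\mu,\nu)+10s\eps\,\W(\mu,\nu).\]
The density of $\Phi_s\mu$ with respect to $(1+sw_\mu)\mu$ is $1+O(s^2)$, uniformly. For small $s$, the measure $\Phi_s\mu$ is thus a mixture of
$(1+sw_\mu)\mu$ and, with weight $O(s^2)$, of a probability measure bounded by $3\mu$. The same holds for $\nu$, with the same weight. By
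\eqref{eq:mix}, the last inequality remains true for $\W^2(\Phi_s\mu,\Phi_s\nu)$ up to a term of order $s^2$.

By the group property, the continuous function $f(s)=\W^2(\Phi_s\mu,\Phi_s\nu)$ therefore has upper right Dini derivative at most
$10\eps\sqrt f$ everywhere. So $\sqrt{f(s)}\le\sqrt{f(0)}+5\eps s$ for $s\ge0$. The argument only used that $h$ is $1$-Lipschitz, and replacing
$h$ by $-h$ reverses time. This gives the upper bound for negative $s$. The lower bound follows since $\Phi_{-s}$ is inverse to $\Phi_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
Take $\Phi=\Phi_{1/5}$, a bijective $\eps$-isometry by Lemma \ref{lemm:flow}. On a measure $m\delta_x+(1-m)\delta_{x'}$, the flow only changes
the weight, according to
\[\dot m=\kappa(x,x')\,m(1-m).\]
A change $\Delta m$ of the weight displaces the measure by $r\sqrt{|\Delta m|}$, where $r=d(x,x')$.

Given $s\ge\eps$, take $x'=o$, $r=2s$ and $m=\frac12$. This measure $\mu$ has $\sigma(\mu)=s$, and $\kappa(x,o)\ge\eps/(2r)$. During the time
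$1/5$ we have $m(1-m)\ge1/5$, so $m$ increases by at least $\eps/(50r)$. Hence $\W^2(\Phi\mu,\mu)\ge\eps r/50=\eps s/25$.

Suppose now that $\W(\Phi\mu,\varphi_\#R\mu)\le O(1)+o(\sqrt{\sigma(\mu)})$. Testing on Dirac masses shows that $\varphi$ moves points by a bounded
amount, so we may take $\varphi=\id$. By the equation above, $\Phi$ moves any two-point measure by at most $\sqrt{\eps r}$. If $R\ne\id$, then $R$
moves some two-point measure on a line parallel to $H$, and it moves the dilates of this measure by an amount proportional to $r$. So $R=\id$, which
contradicts the first part.
\end{proof}

\subsection{The hypotheses}\label{sec:hyp}

\begin{rema}
Geodesic completeness cannot be omitted from Theorem \ref{theo:main}. Let $X$ be a line with a unit segment attached at one end, so that $G(X)$ is
trivial. Push measures forward to the line, then reflect each of them about its mean. This is a rough isometry of $\wass(X)$. It moves Dirac masses
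by at most $1$, but it moves the dilates of an asymmetric two-point measure by an amount proportional to $\sigma$.
\end{rema}

\begin{rema}
A multiplicative error, however small, can cause a displacement of order $\sigma$. Let $X$ be the tripod with three infinite legs and vertex $o$, and
let $0<\eta<\frac12$. Put $\Phi\delta_o=\delta_o$, and otherwise let $\Phi\mu$ be the dilate of $\mu$ from $o$ by the factor
$\lambda(\mu)=1+\eta\,\sigma(\mu)/|\mu|$. Since $\lambda$ is invariant under dilations, $\Phi$ is a bijection. The functions $\sigma\le|\cdot|$ are both
$1$-Lipschitz, so $|\lambda(\mu)-\lambda(\nu)|\,|\nu|\le2\eta\,\W(\mu,\nu)$. It follows that
\[(1-2\eta)\W(\mu,\nu)\le\W(\Phi\mu,\Phi\nu)\le(1+3\eta)\W(\mu,\nu).\]
This map fixes all Dirac masses, and $\W(\Phi\mu,\mu)=\eta\,\sigma(\mu)$ for every $\mu$.
\end{rema}

\end{document}
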